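\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hol}{\operatorname{hol}}
\newcommand{\inte}{\operatorname{int}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Compact leaves of center-unstable foliations]{Center-unstable foliations have no compact leaves when the center is one-dimensional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an invariant center-unstable foliation of a partially hyperbolic diffeomorphism with one-dimensional center has no compact leaves, on a closed manifold of any dimension. For every larger center dimension we give a counterexample.
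\end{abstract}

\maketitle

\section{Introduction}

The invariant bundles of a smooth dynamical system are usually no better than H\"older continuous. Whether they are tangent to foliations, and what the leaves look like, must therefore be decided by dynamical arguments. For Anosov diffeomorphisms the answer is classical: the stable and unstable bundles integrate uniquely, and all their leaves are Euclidean spaces. This paper studies whether leaves can be compact once a center direction is present.

A $C^1$ diffeomorphism $f$ of a closed connected manifold $M$ is \emph{partially hyperbolic} if there are a continuous invariant splitting $TM=E^s\oplus E^c\oplus E^u$ into nonzero bundles and a Riemannian metric such that
$$\|Df v_s\|<\min\{1,\|Df v_c\|\},\qquad \|Df v_u\|>\max\{1,\|Df v_c\|\}$$
for all unit vectors $v_\ast\in E^\ast$ based at a common point. It is \emph{absolutely} partially hyperbolic if the base points may be taken to be different. The bundles $E^s$ and $E^u$ are tangent to unique foliations $W^s$ and $W^u$ \cite{hps}. The bundles $E^{cu}=E^c\oplus E^u$ and $E^{cs}=E^s\oplus E^c$ need not be integrable. One calls $f$ \emph{$cu$-dynamically coherent} when some invariant foliation is tangent to $E^{cu}$, and \emph{dynamically coherent} when this also holds for $E^{cs}$. All foliations here are continuous, with $C^1$ leaves.

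F.~Rodriguez Hertz, J.~Rodriguez Hertz and Ures showed in \cite{hhu_example} that coherence can fail on $\T^3$. Their example contains a torus tangent to $E^{cu}$, and it was suggested by their theorem \cite{hhu} that in dimension three an invariant center-unstable foliation has no compact leaves. Hammerlindl and Potrie later classified the three-dimensional systems containing such tori \cite{hp}. Hammerlindl constructed compact submanifolds tangent to $E^{cu}$ in higher dimensions \cite{ham_constr}, and proved that they are always periodic and finite in number \cite{ham}.

The proof in \cite{hhu} uses the classification of 3-manifolds containing an Anosov torus, and Novikov's theorem on Reeb components. Neither is available in higher dimensions, and the known results there need further hypotheses. Bohnet and Bonatti exclude compact leaves when there is an invariant, uniformly compact center foliation \cite[Theorem 7.1]{bb}. The closest result to ours is a recent one of Ures and Yu \cite{uy}. They assume that $M$ is a torus and $\dim E^s=\dim E^c=1$, and show that a compact incompressible leaf forces a closed transversal in the universal cover. This rules out such a leaf provided that the lifted leaves are simply connected. On $\T^4$ they also remove the incompressibility assumption.

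Does the three-dimensional theorem hold in general? We show that the answer depends on the dimension of the center.

\begin{theorem}\label{main}
Let $f$ be a partially hyperbolic diffeomorphism of a closed manifold of any dimension, with $\dim E^c=1$. Then no invariant foliation tangent to $E^{cu}$ has a compact leaf.
\end{theorem}

Nothing is assumed about the topology of the manifold or of the leaves, nor about $\dim E^s$ and $\dim E^u$. The same statement for $E^{cs}$ follows by passing to $f^{-1}$. As in \cite{hhu}, the theorem concerns leaves of invariant foliations, and does not exclude isolated submanifolds tangent to $E^{cu}$.

We deduce Theorem \ref{main} from a result that needs no splitting of $E^{cu}$. By analogy with Anosov tori, call a compact leaf $L$ an \emph{Anosov leaf} if it is homotopy equivalent to a torus $\T^k$, $k\geq1$, and some iterate of $f$ preserves $L$ and induces a hyperbolic automorphism of $\pi_1(L)=\Z^k$.

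\begin{theorem}\label{anosovleaf}
Let $f$ be a $C^1$ diffeomorphism of a closed connected manifold with a continuous invariant splitting $TM=E^s\oplus E^{cu}$ into nonzero bundles. Assume that $\|Df v_s\|<\min\{1,\|Df v\|\}$ for all unit vectors $v_s\in E^s_x$ and $v\in E^{cu}_x$. Then no invariant foliation tangent to $E^{cu}$ has an Anosov leaf.
\end{theorem}

The hypothesis on the center in Theorem \ref{main} cannot be relaxed. In Section \ref{s.examples} we prove:

\begin{theorem}\label{examples}
There are dynamically coherent partially hyperbolic diffeomorphisms whose center-unstable and center-stable foliations both have a compact leaf. They can be chosen
\begin{enumerate}
\item of class $C^\infty$, with $\dim E^c=c$ and $\dim M=c+2$, for any given $c\geq2$;
\item real analytic and absolutely partially hyperbolic, with $\dim E^c=3$ and $\dim M=5$.
\end{enumerate}
\end{theorem}

Thus compact leaves are excluded for a given center dimension exactly when that dimension is one, and they already occur on 4-manifolds. The compact leaves in our examples have solvable fundamental groups of exponential growth, which leads to the following question.

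\begin{question}
Must the fundamental group of a compact leaf of an invariant center-unstable foliation have exponential growth?
\end{question}

The proof of Theorem \ref{anosovleaf} takes place in the basin of attraction of the leaf. Like \cite{hhu} and \cite{uy}, it starts from the Franks semiconjugacy, but we apply this only on the leaf. In Section \ref{s.basin} we use it to turn the holonomy of the foliation into a local action of $\R^k$ on a quotient of the basin. The contracted subspace of $\R^k$ acts globally. In Section \ref{s.proof} we find a compact minimal set for this subspace away from the leaf, and push it toward the boundary of the basin. Hyperbolicity forces the range of translations defined on this set to shrink to zero, while the product structure with $W^s$ keeps it bounded below.

\section{Dynamics on and around compact $cu$-leaves}\label{s.dynamics}

The next two propositions reduce Theorem \ref{main} to Theorem \ref{anosovleaf}.

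\begin{proposition}[Theorem 2.2 of \cite{ham}, applied to $f^{-1}$]\label{periodic}
For a partially hyperbolic diffeomorphism, every compact submanifold tangent to $E^{cu}$ is periodic.
\end{proposition}

\begin{proposition}\label{hyperbolic}
Suppose that $E^c$ is one-dimensional and orientable, and let $L$ be a compact connected invariant submanifold tangent to $E^{cu}$. Then $L$ is homotopy equivalent to a torus, and $f$ induces a hyperbolic automorphism of $\pi_1(L)$.
\end{proposition}

Proposition \ref{hyperbolic} is contained in Theorem A of Zhang \cite{zhang}, which extends the theorem of Franks and Newhouse \cite{franks,newhouse}. We include a short proof, along the same lines, of the part we need. It uses two classical facts. First, if a codimension-one $C^0$ foliation of a closed manifold has no holonomy, then in the universal cover each leaf meets each orbit of a transverse flow exactly once \cite[Theorem VIII.2.2.1]{hh}. Second, by H\"older's theorem, a group acting freely on the line embeds in $\R$, and the action is monotonically semiconjugate to the corresponding action by translations \cite[Chapter VIII]{hh}.

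\begin{proof}[Proof of Proposition \ref{hyperbolic}]
Let $k=\dim L$. The unstable foliation of $f|_L$ has codimension one, and its leaves are copies of $\R^{k-1}$. Choose a flow transverse to it. By the first fact, the universal cover $\tilde L$ is the product of a leaf and an orbit. The group $\pi_1(L)$ acts freely on the leaf space $\R$, since the leaves are simply connected. By the second fact it is free abelian. As $\tilde L$ is contractible, $L$ is homotopy equivalent to $\T^k$.

We also obtain an injective homomorphism $\ell:\Z^k\to\R$ and a function $\rho:\tilde L\to\R$, constant on leaves and nondecreasing on orbits, with $\rho(\gamma p)=\rho(p)+\ell(\gamma)$. Extend $\ell$ linearly to $\R^k$. The induced automorphism $A$ preserves or reverses the order that $\ell$ defines on $\Z^k$, so $\ker\ell$ is $A$-invariant. Let $F$ be a lift of $f|_L$, and let $H_0:\tilde L\to\R^k$ be continuous and $\Z^k$-equivariant. Then $H_0F=AH_0+O(1)$ and $\rho=\ell H_0+O(1)$.

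The product structure and the compactness of $L$ have two consequences. Points of one leaf at bounded distance in $\tilde L$ are at bounded distance in the leaf. Also, $\rho$ increases by at least $1$ along every orbit segment of some fixed duration. Indeed, if $\ell(\gamma)\geq1$, the time needed to flow from $p$ to the leaf of $\gamma p$ is a continuous periodic function of $p$.

Fix $p\in\tilde L$, and take $v\in\ker\ell$ with $|v|\geq2$. Put $m=\lceil|v|\rceil$ and choose $\gamma_i\in\Z^k$ with $\gamma_0=0$ and $\gamma_i=iv/m+O(1)$, $0\leq i\leq m$. Since $\ell(\gamma_i)=O(1)$, the orbit of $\gamma_ip$ meets the leaf of $p$ at a point $q_i$ at bounded distance from $\gamma_ip$. Consecutive points $q_i$ are at bounded distance in that leaf. Hence $q=q_m$ is at leaf distance $O(|v|)$ from $p$, and $H_0q-H_0p=v+O(1)$.

The vector $H_0F^{-n}q-H_0F^{-n}p$ stays at bounded distance from $\ker\ell$. Let $z_n$ be its orthogonal projection to $\ker\ell$. Then $z_0=v+O(1)$ and $z_{n+1}=A^{-1}z_n+O(1)$. Moreover $z_n=O(1)$ for some $n=O(\log|v|)$, because $F^{-1}$ contracts the leaves.

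Suppose that $A|_{\ker\ell}$ has an eigenvalue $\zeta$ with $|\zeta|\leq1$. Choose a nonzero linear map $\psi:\ker\ell\to\C$ with $\psi A=\zeta\psi$. Then $|\psi(z_{n+1})|\geq|\psi(z_n)|-O(1)$, so $|\psi(v)|=O(\log|v|)$ for all large $v$, which is absurd. Thus $A$ expands $\ker\ell$. Since $|\det A|=1$, the remaining eigenvalue has modulus less than one.
\end{proof}

Now let $f$ be as in Theorem \ref{anosovleaf}, let $\F$ be an invariant foliation tangent to $E^{cu}$, and let $L$ be a compact leaf with $f(L)=L$. By transversality, the closed local stable discs $W^s_\eps(p)$, $p\in L$, are pairwise disjoint for small $\eps$. Their union $N$ is a compact neighborhood of $L$ with $f(N)\subset\inte N$. Put
$$N_j=f^{-j}(N)\quad(j\in\Z),\qquad B=\bigcup_jN_j=\bigcup_{p\in L}W^s(p).$$
The basin $B$ is open, and $\bigcap_jN_j=L$. A stable leaf meets $L$ at most once, since two intersection points would eventually lie in one local stable disc. So there is a continuous projection $\pi:B\to L$ with fibers $W^s(p)$, and it commutes with $f$. It restricts to a local homeomorphism on each plaque of $\F$ in $B$. The topology that a fiber inherits from $B$ is its leaf topology, because it meets each $N_j$ in a compact disc.

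The following lemma is the only place where we look outside $B$.

\begin{lemma}\label{slide}
Let $x\in B\setminus L$. There are a neighborhood $D$ of $x$ in $W^s(x)$ and a path $\alpha:[0,1)\to L$ with the following property. Every $z\in D$ is the initial point of a path $\beta_z:[0,1)\to B$ in a leaf of $\F$ such that $\pi\beta_z=\alpha$ and $\beta_z(t)$ leaves every compact subset of $B$ as $t\to1$.
\end{lemma}

\begin{proof}
The set $R=M\setminus B$ is compact, invariant and saturated by $W^s$. The point $f^{-n}(x)$ lies in a given $N_j$ for only finitely many $n\geq0$, so the backward orbit of $x$ accumulates on a point of $R$. Around that point take a product chart $\kappa:D^{cu}\times D^s\to M$, whose horizontal discs are plaques of $\F$ and whose vertical discs are plaques of $W^s$. Then $\kappa^{-1}(R)=R'\times D^s$ for a nonempty closed set $R'\subset D^{cu}$.

For some $n$ we have $f^{-n}(x)=\kappa(a_0,b_0)$ with $a_0\notin R'$. Choose a path $a:[0,1]\to D^{cu}$ starting at $a_0$ that meets $R'$ only at time $1$. The paths $t\mapsto f^n\kappa(a(t),b)$, $b\in D^s$, stay in $B$ for $t<1$ and converge to points of $R$. At each time they all lie on one stable leaf, so they have the same projection to $L$.
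\end{proof}

\section{Weak foliations with compact leaves}\label{s.examples}

This section proves Theorem \ref{examples}, and is independent of the others. We start with item (2), which explains the construction in item (1). It is the geodesic flow along a foliation by hyperbolic planes. See \cite{bgm} for such flows in general, and \cite{admv} for the one on a Sol manifold, studied there in connection with horocycle flows.

\begin{proof}[Proof of Theorem \ref{examples} (2)]
Let $\alpha>1$ and $\beta,\bar\beta$ be the roots of $z^3-z-1$, so that $\alpha|\beta|^2=1$. The vectors $(1,1)$, $(\alpha,\beta)$, $(\alpha^2,\beta^2)$ generate a lattice in $\R\times\C$. Let $\mathbb H$ be the upper half-plane, and let $G$ be the group of transformations of $\mathbb H\times\C$ generated by the translations in this lattice and by $(w,z)\mapsto(\alpha w,\beta z)$. Its action is free, proper and cocompact, and the quotient is an Inoue surface \cite{inoue}. It acts by isometries on the first factor and fixes $\infty\in\partial\mathbb H$.

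Let $M=G\backslash(T^1\mathbb H\times\C)$. Let $f$ be induced by the time-one map of the geodesic flow on $T^1\mathbb H$ and the identity on $\C$. On $T^1\mathbb H$ use the metric for which the generators of the geodesic flow and of the two horocycle flows are orthonormal. Adding $(\operatorname{Im}w)|dz|^2$ gives a $G$-invariant metric on the product.

Take the horocycle directions as $E^s$ and $E^u$, and the sum of the geodesic direction and $\C$ as $E^c$. Then $Df$ multiplies lengths by $e^{-1}$ on $E^s$ and by $e$ on $E^u$. Along a unit geodesic segment $\log\operatorname{Im}w$ changes by at most $1$, so on $E^c$ the factor lies in $[e^{-1/2},e^{1/2}]$. Hence $f$ is absolutely partially hyperbolic.

Fixing the backward endpoint of the geodesic in $\partial\mathbb H$ defines an invariant foliation tangent to $E^{cu}$. The leaf with endpoint $\infty$ is $G$-invariant and projects homeomorphically onto $\mathbb H\times\C$. It therefore gives a compact leaf in $M$. Forward endpoints do the same for $E^{cs}$.
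\end{proof}

If $\C$ is replaced by $\R$ and $G$ by a lattice in Sol, the same recipe gives a 4-manifold, but a center rate now ties with a strong one. We break the tie by making the angle move three times as fast. The shear between an attracting and a repelling hypersurface used below is modeled on \cite{hhu_example}.

\begin{proof}[Proof of Theorem \ref{examples} (1)]
It suffices to treat $c=2$, since we can then multiply by the identity of $\T^{c-2}$. Identify Sol with $\R^3$, with left translations
$$(x,y,t)\mapsto(e^{t_0}x+x_0,\ e^{-t_0}y+y_0,\ t+t_0).$$
The fields $X_1=e^t\partial_x$, $X_2=e^{-t}\partial_y$ and $\partial_t$ are left invariant. Let $S$ be the quotient of Sol by a cocompact lattice acting on the left, and let $M=S\times\R/2\pi\Z$, with angle coordinate $\theta$. We declare $X_1,X_2,\partial_t,\partial_\theta$ orthonormal.

Write $\varsigma=(\sin\theta)^{1/3}$ for the real cube root. Choose a smooth function $\chi(\theta)$ equal to $0$ near $\theta=0$ and to $1$ near $\theta=\pi$. Let $\phi_\tau$ be the flow of the $C^\infty$ vector field
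$$Z=\cos\theta\,\partial_t+3\sin\theta\,\partial_\theta+3\chi'\varsigma^2X_1 .$$
On $\mathrm{Sol}\times\R/2\pi\Z$ consider the smooth functions
\begin{align*}
x^-&=x-\chi e^t/\varsigma, & t^-&=t-\tfrac13\log(1+\cos\theta) &&(\theta\neq\pi),\\
x^+&=x+(1-\chi)e^t/\varsigma, & t^+&=t-\tfrac13\log(1-\cos\theta) &&(\theta\neq0).
\end{align*}
Using $Z(e^t/\varsigma)=0$, one finds $Zx^\pm=Zy=0$ and $Zt^\pm=\mp1$. A left translation changes each of these five functions by an affine map. So the following bundles descend to $M$ and are invariant under the flow:
\begin{align*}
E^u&=\ker dx^-\cap\ker dt^-\cap\ker dy &&(\theta\neq\pi),\\
E^s&=\ker dx^+\cap\ker dt^+\cap\ker dy &&(\theta\neq0).
\end{align*}
Near $\theta=\pi$ the line $E^u$ is spanned by the first of the fields
$$X_1+(1-\cos\theta)\varsigma\,\partial_t-3\varsigma^4\partial_\theta,\qquad X_1-(1+\cos\theta)\varsigma\,\partial_t-3\varsigma^4\partial_\theta,$$
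and near $\theta=0$ the line $E^s$ is spanned by the second. Both therefore extend to continuous invariant line fields on $M$. The plane field $E^c$ spanned by $Z$ and $X_2$ is also invariant, since $[Z,X_2]=-\cos\theta\,X_2$.

We have $E^c\oplus E^u=\ker dx^-$ for $\theta\neq\pi$, and $E^s\oplus E^c=\ker dx^+$ for $\theta\neq0$. Where $\sin\theta\neq0$ these kernels differ, because $x^+-x^-=e^t/\varsigma$. On the two remaining hypersurfaces the bundles, and the factors by which $D\phi_1$ stretches them, are as follows:
$$\begin{array}{c|c|cc|c}
 & E^s & \multicolumn{2}{c|}{E^c} & E^u\\ \hline
\theta=\pi & \partial_\theta:\ e^{-3} & X_2:\ e^{-1} & \partial_t:\ 1 & X_1:\ e\\
\theta=0 & X_1:\ e^{-1} & \partial_t:\ 1 & X_2:\ e & \partial_\theta:\ e^{3}
\end{array}$$
Thus $TM=E^s\oplus E^c\oplus E^u$ everywhere. The inequalities of partial hyperbolicity hold for $\phi_1$, with a uniform margin, on a neighborhood of these two hypersurfaces. Since $\dot\theta=3\sin\theta$, orbits spend a uniformly bounded time outside that neighborhood. Hence $f=\phi_n$ is partially hyperbolic for large $n$.

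The level sets of $x^-$ foliate $\{\theta\neq\pi\}$. Near a point of $\{\theta=\pi\}$, the level set $x^-=1/\eps$ is the graph
$$\sin\theta=\Big(\frac{\eps e^t}{\eps x-1}\Big)^3 .$$
For small $\eps$ these smooth graphs depend continuously and strictly monotonically on $\eps$, and $\eps=0$ gives $\{\theta=\pi\}$. They form a foliation chart. We obtain an invariant foliation of $M$, tangent to $E^{cu}$, with the compact leaf $S\times\{\pi\}$. In the same way $x^+$ gives an invariant foliation tangent to $E^{cs}$ with the compact leaf $S\times\{0\}$.
\end{proof}

\section{Translations on the basin of an Anosov leaf}\label{s.basin}

From now on $f$ is as in Theorem \ref{anosovleaf}, and we suppose that the invariant foliation $\F$ has an Anosov leaf $L$. Passing to an iterate, we assume $f(L)=L$. We keep the notation $N_j$, $B$, $\pi$ of Section \ref{s.dynamics}.

Let $A$ be the induced automorphism of $\Gamma=\pi_1(L)=\Z^k$, and let $V=\R^k=V^s\oplus V^u$ be its hyperbolic splitting. Choose $\lambda>1$ and a norm with
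$$|v|=\max\{|v^s|,|v^u|\},\qquad |Av^s|\leq\lambda^{-1}|v^s|,\qquad |A^{-1}v^u|\leq\lambda^{-1}|v^u|.$$
Put $Q_j=\{v\in V:|A^jv|\leq1\}$. By Franks' theorem \cite{franks}, there is a continuous map $h:L\to\T^k$ that induces the identity of $\Z^k$ and satisfies $hf=Ah$. It is a homotopy equivalence of closed manifolds, hence onto.

If $h$ were a homeomorphism, we could lift the translations of $\T^k$ to the leaves of $\F$ in $B$. In general we first have to collapse the fibers of $h$.

\begin{proposition}\label{model}
There are a locally compact Hausdorff space $Y$, a proper continuous surjection $\Theta:B\to Y$, a homeomorphism $\bar f$ of $Y$ and a continuous map $\bar h:Y\to\T^k$, with $\Theta f=\bar f\Theta$ and $\bar h\Theta=h\pi$. There are also compact sets $Y_j=\bar f^{-j}(Y_0)$, $j\in\Z$, and a map $(v,y)\mapsto\Psi_v(y)\in Y$ defined on $\bigcup_j(2Q_j\times Y_j)$. They have the following properties.
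\begin{enumerate}
\item The $Y_j$ form an increasing sequence of neighborhoods of $Y_*=\Theta(L)$, with intersection $Y_*$. Each compact subset of $Y$ is interior to some $Y_j$, and $\Theta^{-1}(Y_*)=L$.
\item $\Psi$ is continuous on each $2Q_j\times Y_j$, and $\Psi_0$ is the identity. If $v,v'\in Q_j$ and $y,\Psi_v(y)\in Y_j$, then $\Psi_{v'}\Psi_v(y)=\Psi_{v+v'}(y)$.
\item Wherever $\Psi_v$ is defined, it preserves $Y_*$ and satisfies $\bar f\Psi_v=\Psi_{Av}\bar f$ and $\bar h\Psi_v=\bar h+v$.
\item For $p\in L$, the map $\Theta$ sends $W^s(p)$ homeomorphically onto $\bar h^{-1}(h(p))$.
\item Let $\beta$ be a path in $B$ along a leaf of $\F$, and let $\sigma$ be a lift of $h\pi\beta$ to $V$. Then, for each $t$ and all $t'$ near $t$, we have $\Theta\beta(t')=\Psi_{\sigma(t')-\sigma(t)}\Theta\beta(t)$.
\end{enumerate}
\end{proposition}

The proof extends holonomy maps by conjugating them with the dynamics. This is a familiar device; see for instance \cite{carrasco}.

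\begin{proof}
Let $\tilde B\to B$ be the pullback by $\pi$ of the universal cover $\tilde L\to L$, and let $\tilde N_j$ be the preimage of $N_j$. We still write $\pi:\tilde B\to\tilde L$. Choose lifts $H:\tilde L\to V$ of $h$ and $F:\tilde B\to\tilde B$ of $f$ with $HF=AH$ on $\tilde L$. Put $\Phi=H\pi$. The map $H$ is equivariant, proper and onto. So there is $a>0$ such that $|Hp-Hq|\leq2$ implies $d(p,q)\leq a$.

\smallskip
\emph{Holonomy near $L$.} Let $\Lambda\geq2$ be a Lipschitz constant for $F|_{\tilde L}$. The germ of the holonomy along a path depends only on its homotopy class, and paths of bounded length in $L$ form a compact family. Hence, if $N$ was chosen small enough, the following holds for $x\in\tilde N_0$. Each path in $\tilde L$ of length at most $\Lambda a$ from $\pi(x)$ to a point $q$ is the projection of a unique path starting at $x$ in its leaf. The endpoint of this path depends only on $(x,q)$, and does so continuously. We denote it by $\hol_0(x,q)$.

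Say that $(x,q)\in\tilde B\times\tilde L$ is \emph{$j$-admissible} if $x\in\tilde N_j$ and $Hq-\Phi x\in2Q_j$. For such a pair define
$$\hol(x,q)=F^{-j}\hol_0(F^jx,F^jq).$$
This does not depend on $j$. For consecutive values of $j$, this holds because $F$ preserves $\F$, commutes with $\pi$, and sends paths of length at most $a$ to paths of length at most $\Lambda a$. In general, a pair admissible for $j$ and $j'$ is admissible for every $i$ with $j\leq i\leq j'$, since $|A^iv|\leq\max\{|A^jv^s|,|A^{j'}v^u|\}$.

The map $\hol$ is equivariant under $F$ and $\Gamma$. Concatenating two paths of length at most $a$ gives
\begin{equation}\label{cocycle}
\hol(\hol(x,q),q')=\hol(x,q')
\end{equation}
whenever the three pairs involved are $j$-admissible for one $j$. We have $\hol(p,q)=q$ for $p\in\tilde L$. By continuity and compactness there is therefore $m\geq0$ such that
\begin{equation}\label{shift}
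x\in\tilde N_{j-m},\quad Hq-\Phi x\in2Q_j\quad\Longrightarrow\quad\hol(x,q)\in\tilde N_j
\end{equation}
for $j=0$. Conjugating by $F^j$ gives \eqref{shift} for all $j$.

\smallskip
\emph{The quotient.} If $Hq=\Phi x$, then $(x,q)$ is $j$-admissible for all large $j$. Write $x\sim x'$ when $\Phi x=\Phi x'$ and $x'=\hol(x,\pi x')$. By \eqref{cocycle} this is an equivalence relation. It is preserved by $F^{\pm1}$ and $\Gamma$, so it descends to an $f$-invariant equivalence relation on $B$, for which $L$ is saturated.

The part of its graph lying over $N_j$ is a continuous image of the compact set $\{(x,q):x\in\tilde N_j,\ Hq=\Phi x\}/\Gamma$. Thus the relation is closed, and compact sets have compact saturations. It follows that the quotient $Y$ is locally compact Hausdorff and that the quotient map $\Theta$ is proper \cite[Chapter I, \S10.4]{bourbaki}. The maps $f$ and $h\pi$ induce $\bar f$ and $\bar h$. Put $Y_j=\Theta(N_{j-m})$. Then (1) follows from the corresponding properties of the $N_j$, because $\Theta$ is closed and proper and $L$ is saturated.

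If $p\in\tilde L$ and $\Phi x=Hp$, the class of $x$ contains exactly one point over $p$, namely $\hol(x,p)$. Also, $\Phi(\gamma x)\neq\Phi x$ for $\gamma\neq0$. So the map in (4) is a proper continuous bijection, hence a homeomorphism.

\smallskip
\emph{The translations.} Given $y\in Y_j$ and $v\in2Q_j$, choose $x\in\tilde N_{j-m}$ representing $y$, and $q\in\tilde L$ with $Hq=\Phi x+v$. Let $\Psi_v(y)$ be the image in $Y$ of $\hol(x,q)$. By \eqref{shift}, this point $\hol(x,q)$ and all the representatives of $y$ lie in $\tilde N_j$. So \eqref{cocycle} shows that any representative of $y$ and any choice of $q$ give the same result. The result does not depend on $j$ either.

The pairs $(x,q)$ used here form, modulo $\Gamma$, a compact space that maps continuously onto the Hausdorff space $2Q_j\times Y_j$. This map is a quotient map, so $\Psi$ is continuous there. The rest of (2) follows from \eqref{cocycle}, and (3) from the definitions. Finally, a point $x'$ close to $x$ in the plaque of $x$ equals $\hol(x,\pi x')$, which gives (5).
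\end{proof}

We record three consequences of Proposition \ref{model} (2). On any compact set, the identity $\Psi_{v'}\Psi_v=\Psi_{v+v'}$ holds for all small $v,v'$. Next, each $w\in V^s$ belongs to $Q_j$ for all large $j$. Hence $\varphi_w=\Psi_w$ is defined on all of $Y$, and $\varphi$ is a continuous action of $V^s$. Finally, given $w\in V^s$ and a compact set, $\Psi_v\varphi_w=\varphi_w\Psi_v$ holds on that set for all small $v\in V$. For large $j$, both sides equal $\Psi_{v+w}$.

Other large translations need not be defined, and we follow them step by step. Let $P$ be a convex set containing $0$ in a Euclidean space, and let $\sigma:P\to V$ be continuous with $\sigma(0)=0$. A \emph{track of $\sigma$ at $y\in Y$} is a map $\xi:P\to Y$ with $\xi(0)=y$ such that, for each $t\in P$,
$$\xi(t')=\Psi_{\sigma(t')-\sigma(t)}\,\xi(t)\qquad\text{for all $t'$ near $t$.}$$
Tracks are continuous. Two tracks of $\sigma$ agree on an open and closed set, so there is at most one at $y$, which we denote by $\xi_y$. Note that $\bar f\xi_y$ is a track of $A\sigma$. Let $Y(\sigma)$ be the set of points at which $\sigma$ has a track.

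\begin{lemma}\label{tracks}
Suppose that $P$ is compact.
\begin{enumerate}
\item $Y(\sigma)$ is open and contains $Y_*$, and $\xi_y(t)$ is continuous in $(y,t)$.
\item $Y(\sigma)$ is $\varphi$-invariant, and $\xi_{\varphi_w(y)}=\varphi_w\xi_y$ for all $w\in V^s$.
\item If $y\in Y(\sigma)$, then $\xi_{\Psi_v(y)}=\Psi_v\xi_y$ for all small $v\in V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y\in Y(\sigma)$, and choose $j$ with $\xi_y(P)\subset\inte Y_j$. Put $u_i(t)=\sigma(it/n)-\sigma((i-1)t/n)$. By compactness of $P$, for large $n$ all the $u_i(t)$ lie in $\frac12Q_j$ and
$$\xi_y(t)=\Psi_{u_n(t)}\cdots\Psi_{u_1(t)}(y).$$
Replace $y$ by a nearby point $y'$. The partial compositions $z_i(t)$ are still defined, lie in $\inte Y_j$, and are continuous in $(y',t)$. For $t'$ near $t$, induction on $i$ using Proposition \ref{model} (2) gives
$$z_i(t')=\Psi_{\sigma(it'/n)-\sigma(it/n)}\,z_i(t).$$
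So $z_n$ is a track at $y'$. The same formula gives a track at each point of $Y_*$, since $Y_*$ is preserved and lies in $\inte Y_0$. This proves (1).

On the compact set $\xi_y(P)$, the maps $\varphi_w$ and $\Psi_v$, for small $v$, commute with all sufficiently small translations. Hence $\varphi_w\xi_y$ and $\Psi_v\xi_y$ are tracks, which proves (2) and (3).
\end{proof}

\begin{lemma}\label{escape}
For each $y\in Y\setminus Y_*$ there are a neighborhood $D$ of $y$ in the fiber $\bar h^{-1}(\bar h(y))$ and a path $\sigma:[0,1)\to V$ such that $\sigma$ has a track at every point of $D$. Each of these tracks leaves every compact subset of $Y$ as $t\to1$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{slide} to a point of $\Theta^{-1}(y)$. Let $\sigma$ be a lift of $h\alpha$, translated so that $\sigma(0)=0$. Now use Proposition \ref{model} (4) and (5), and the properness of $\Theta$.
\end{proof}

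\section{Proof of Theorems \ref{main} and \ref{anosovleaf}}\label{s.proof}

We keep the setting of Section \ref{s.basin} and look for a contradiction. Invariant sets and minimal sets are always meant for the action $\varphi$ of $V^s$. We shall use that $\bar f^{\pm1}$ sends invariant sets to invariant sets. We shall also use that the closure of $Y_0\setminus Y_{-1}$ is compact and disjoint from $Y_*$.

The first lemma comes from the contraction of $V^s$.

\begin{lemma}\label{bounded}
Some compact invariant set is not contained in $Y_*$.
\end{lemma}

\begin{proof}
Suppose not. Then every $\varphi$-orbit outside $Y_*$ leaves $Y_0$. By compactness there is $T$ such that each $y\in Y_0\setminus Y_{-1}$ satisfies $\varphi_w(y)\notin Y_0$ for some $|w|\leq T$. Applying $\bar f^i$, $i\geq0$, we see that each point of $Y_{-i}\setminus Y_{-i-1}$ is moved out of $Y_{-i}$ by some $w$ with $|w|\leq T\lambda^{-i}$. Repeating this, every point of $Y_0\setminus Y_*$ is moved out of $Y_0$ by some $w$ with $|w|\leq T'=T\sum_{i\geq0}\lambda^{-i}$.

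On the other hand, $Y_*$ is compact, invariant and interior to $Y_0$. So it has a neighborhood that stays in $Y_0$ under all $\varphi_w$ with $|w|\leq T'$. This neighborhood contains $\bar f^n(y)$ for any $y\notin Y_*$ and large $n$, a contradiction.
\end{proof}

The second lemma comes from the expansion of $V^u$. For $r>0$ let $V^u(r)$ be the closed ball of radius $r$ in $V^u$. Let $Y(r)$ be the set of points at which the inclusion $V^u(r)\to V$ has a track. By Lemma \ref{tracks}, $Y(r)$ is open, invariant and contains $Y_*$.

\begin{lemma}\label{radius}
There is $C>0$ with the following property. If $j\geq0$ and $K$ is a compact invariant subset of $Y(C\lambda^{-j})$, then $K\subset Y_{j-1}$.
\end{lemma}

\begin{proof}
By Lemma \ref{escape}, for each point in the closure of $Y_0\setminus Y_{-1}$ there is a path $\sigma:[0,1]\to V$ whose track at that point ends outside $Y_0$. By Lemma \ref{tracks} (1), finitely many paths suffice. Let $r_0$ bound their norms. Applying $\bar f^{-i}$, we obtain for all $i\geq0$:
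\begin{itemize}
\item[$(\ast)$] for each $y\in Y_i\setminus Y_{i-1}$ there is a path $\sigma:[0,1]\to V$ with $|\sigma^u|\leq r_0\lambda^{-i}$ whose track at $y$ ends outside $Y_i$.
\end{itemize}
Let $C=r_0\sum_{i\geq0}\lambda^{-i}$ and $r=C\lambda^{-j}$. Suppose that $K\subset Y(r)$ contains a point $y\notin Y_{j-1}$. For $z\in K$ let $\xi_z$ be the track of the inclusion of $V^u(r)$. On the strip $\Sigma=V^s+V^u(r)$ define
$$\xi(w+v)=\varphi_w\xi_y(v)=\xi_{\varphi_w(y)}(v),\qquad w\in V^s,\ v\in V^u(r).$$
This is a track of the inclusion $\Sigma\to V$. Its image is relatively compact, since it lies in the image of $K\times V^u(r)$ under $(z,v)\mapsto\xi_z(v)$.

We construct $v_n\in\Sigma$ and integers $j\leq j_0<j_1<\cdots$ with
$$\xi(v_n)\in Y_{j_n}\setminus Y_{j_n-1},\qquad |v_n^u|\leq r_0\sum_{l<n}\lambda^{-j_l}.$$
Start with $v_0=0$. Given $v_n$, let $\sigma$ be the path provided by $(\ast)$ at $\xi(v_n)$. The path $v_n+\sigma$ stays in $\Sigma$, since $r_0\sum_{l\leq n}\lambda^{-j_l}\leq r$. By uniqueness, the track of $\sigma$ at $\xi(v_n)$ is $t\mapsto\xi(v_n+\sigma(t))$. So $v_{n+1}=v_n+\sigma(1)$ satisfies $\xi(v_{n+1})\notin Y_{j_n}$, and the induction continues. The points $\xi(v_n)$ leave every compact set, a contradiction.
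\end{proof}

\begin{proof}[Proof of Theorem \ref{anosovleaf}]
We first find a minimal set away from $Y_*$. Let $K_0$ be given by Lemma \ref{bounded}. Replacing it by a backward iterate, we may assume $K_0\not\subset Y_{-1}$. By Lemma \ref{radius} with $j=0$, the set $K_0\setminus Y(C)$ is nonempty. It is compact, invariant and disjoint from $Y_*$. So it contains a compact minimal set $K$.

Fix $y\in K$, and let $D$ and $\sigma$ be given by Lemma \ref{escape}. Choose $\eps>0$ so small that $\Psi_{v'}\Psi_v=\Psi_{v+v'}$ on $K$ for $|v|,|v'|\leq\eps$. For $z\in K$, the map $v\mapsto\Psi_v(z)$ is then a track of the inclusion of the closed $\eps$-ball of $V$. By Lemma \ref{tracks} (2), $\Psi_v|_K$ commutes with $\varphi$. Hence $K_v=\Psi_v(K)$ is a compact minimal set for every $|v|\leq\eps$.

We claim that $K_v$ meets $D$ for all $v$ in some ball. This is the standard argument that factor maps of minimal systems are semi-open. For $z\in K$ near $y$, write $\bar h(y)=\bar h(z)+v(z)$ with $v(z)\in V$ small. The point $\Psi_{v(z)}(z)$ lies in the fiber of $y$, and tends to $y$ as $z\to y$. So there is a compact neighborhood $U$ of $y$ in $K$ on which $|v(z)|<\eps$ and $\Psi_{v(z)}(z)\in D$. By minimality, finitely many sets $\varphi_w(U)$ cover $K$. Also $\bar h(K)=\T^k$, because the stable manifolds of $A$ are dense in $\T^k$. Thus finitely many translates of the compact set $\bar h(U)$ cover $\T^k$, and $\bar h(U)$ has nonempty interior. It follows that $v(U)$ contains a closed ball, with center $v_0$ and radius $r>0$, say. Then
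\begin{equation}\label{meets}
K_{v_0+v}\cap D\neq\emptyset\qquad\text{for all }|v|\leq r,
\end{equation}
as claimed.

Fix $t<1$, let $\sigma_t=\sigma|_{[0,t]}$, and let $e_t:Y(\sigma_t)\to Y$ send a point to the endpoint of its track. The set $Y(\sigma_t)$ is open, invariant and contains $D$. By \eqref{meets} and minimality, it contains the whole of $K_{v_0+v}$ for every $|v|\leq r$. By Lemma \ref{tracks} (1) and (2), the set $K^t=e_t(K_{v_0})$ is compact and invariant. By Lemma \ref{tracks} (3), for each $z\in K$ the map
$$V^u(r)\ni v\longmapsto e_t\big(\Psi_{v_0+v}(z)\big)$$
is a track of the inclusion of $V^u(r)$ at $e_t(\Psi_{v_0}(z))$. Therefore $K^t\subset Y(r)$.

Choose $j\geq0$ with $C\lambda^{-j}\leq r$. This choice does not depend on $t$, and Lemma \ref{radius} gives $K^t\subset Y_{j-1}$ for all $t<1$. But by \eqref{meets} there is a point $z_0\in K_{v_0}\cap D$. By Lemma \ref{escape}, the point $e_t(z_0)\in K^t$ leaves the compact set $Y_{j-1}$ as $t\to1$. This contradiction shows that there is no Anosov leaf.
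\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that an invariant foliation tangent to $E^{cu}$ has a compact leaf. The diffeomorphism and the foliation lift to the orientation cover of $E^c$, and compact leaves lift to compact leaves. So we may assume that $E^c$ is orientable. By Proposition \ref{periodic} the leaf is invariant under an iterate of $f$, and by Proposition \ref{hyperbolic} it is an Anosov leaf. This contradicts Theorem \ref{anosovleaf}.
\end{proof}

\end{document}
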